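\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Obs}{\mathfrak O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathsf E}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Red}{Red}

\begin{document}

\title{\bf On the Representations of the Observable Algebra of Lattice QCD on All Gauge Orbit Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integrable Hilbert space representations of the algebra of gauge invariant fields of a Hamiltonian lattice gauge theory are classified, with all gauge orbit strata included. The gauge group is any compact connected semisimple Lie group, the matter space is finite dimensional, and the lattice has at least five independent loops. Irreducible representations are labelled by a parabolic subalgebra, subject to an explicit resonance condition on the weights of the matter space, and by vacuum angles. This decides when the degenerate representations expected by Jarvis, Kijowski and Rudolph exist. For QCD on a periodic cubic lattice, the Kogut--Susskind representation is the only irreducible one unless there are exactly two Dirac flavours. In that case there is one further family, carried by abelian gauge fields.
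\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{JKR}, Jarvis, Kijowski and Rudolph presented the observable algebra of lattice QCD by generators and relations and proved that its irreducible representations are distinguished by triality alone. This agrees with the $C^*$-algebraic classification in \cite{KR}. Their generators, however, come from a gauge fixing which exists only on the generic stratum of the gauge orbit space. In their closing discussion they anticipated that the gauge invariant fields themselves might have further, ``degenerate'' representations, tied to non-generic orbits and possibly involving anyons. They left the question open.

Later work has taken the strata into account inside the standard representation. There they give rise to a costratification of the Hilbert space \cite{HRS,FJRS} and to hereditary subalgebras of the algebra of compact operators \cite{KnRS}. For one $SU(2)$ plaquette, unbounded generators of that algebra were found in \cite{RS}, and the model was extended to an infinite lattice in \cite{GR}. To our knowledge, the representations of the invariant fields have not been classified, and no degenerate representation of the full algebra of these fields has been constructed.

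We solve both problems, in each sector of boundary flux. Our algebra $\Obs$ consists of all gauge invariant expressions which are smooth in the link variables and polynomial in the electric and matter fields, taken modulo the Gauss law. For the classification we assume that the observables linear in the electric field exponentiate to the corresponding flows. This is the counterpart of the Weyl relations in the Stone--von Neumann theorem.

Let $\ell$ be the number of links minus the number of sites. Call a parabolic subalgebra \emph{resonant} if $\ell$ times the sum of the roots of its nilradical is a maximal weight of the matter space, for the centre of its Levi factor. Theorem \ref{main} says that the irreducible representations correspond to resonant parabolic subalgebras together with vacuum angles. The whole Lie algebra is always resonant and gives the Kogut--Susskind representation \cite{KS}, which is the one seen in \cite{JKR,KR}. Every other resonant subalgebra gives degenerate representations. For $SU(3)$ with $F$ quark modes per colour and no boundary flux, these exist if and only if
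\[
F\in\{3\ell,\ 3\ell+1,\ 4\ell\}\,.
\]
This existence criterion holds without the integrability assumption.

Several of our tools have a history. Algebraic versions of $\Obs$ are known as quantum Hamiltonian reductions, see \cite{BB}. The construction in Section \ref{construction} is modelled on the Harish-Chandra homomorphism \cite{HC} and on Cartan subquotients \cite{Lo}. The Weyl algebra modules used there are standard in the theory of torus invariants \cite{MVdB}. The dilation argument of Subsection \ref{normalform} adapts Mautner's lemma \cite{Mau}. The appendix uses the stratification of the null cone, which was applied to modules of covariants in \cite{VdB}. Finally, on a smooth configuration space the appearance of flat bundles is familiar, see \cite{DN}.

Section \ref{algebra} fixes the setting, and Section \ref{construction} constructs the representations. In Section \ref{local} we find the form of an arbitrary integrable representation near a stratum. Section \ref{irreps} contains the classification and its application to QCD.

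\section{The Observable Algebra}\label{algebra}

\subsection{Field Algebra and Gauss Law}

Let $G$ be a compact connected semisimple Lie group with Lie algebra $\g$ and centre $Z$. Let $\Lambda$ be a finite connected graph with sites $\Lambda^0$ and links $\Lambda^1$, each link counted once. Put
\[
\ell=|\Lambda^1|-|\Lambda^0|\,,\qquad L=\ell+1\,.
\]
Thus $L$ is the number of independent loops. We assume throughout that $\ell\ge4$. This holds as soon as $\Lambda$ contains one cube.

Each site carries a finite dimensional unitary $G$-module $V_x$. In QCD it is the quark Fock space at $x$. If an external link ends at $x$, we fix its flux as in \cite{JKR,KR} and include the corresponding irreducible module as a tensor factor of $V_x$. The global Gauss law, which equates triality and total flux, says that constant central gauge transformations act trivially. We therefore take as matter space
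\[
V=\Big(\bigotimes_{x\in\Lambda^0}V_x\Big)^Z,
\]
and we assume $V\neq0$.

Suppose a compact group $K$ acts on a manifold $Q$ and on a Hermitian vector bundle over it. Let $\mathfrak B$ be the $*$-algebra of differential operators with smooth coefficients on half-densities with values in this bundle. Let $\Gamma(\xi)\in\mathfrak B$, $\xi\in\mathfrak k$, be the generators of the action. We put
\[
\Red(Q,K)=\mathfrak B^K\big/\big(\mathfrak B\,\Gamma(\mathfrak k)\big)^K
\]
and call the denominator the Gauss ideal. The observable algebra is
\[
\Obs=\Red\big(G^{\Lambda^1},G^{\Lambda^0}\big)\,,
\]
formed with the trivial bundle with fibre $V$. It contains the Wilson loops $U_\gamma$, the electric loops $E_\gamma$, the mesons $J$ and the baryons $W$ of \cite{JKR}, as well as the Hamiltonian.

We shall use reduction in stages: if $K_1$ acts freely, then
\begin{equation}\label{stages}
\Red(Q,K_1\times K_2)\cong\Red(Q/K_1,K_2)
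\end{equation}
as $*$-algebras. Indeed, in a local trivialization a $K_1$-invariant operator is an operator on the base plus terms containing invariant vertical derivatives. The latter terms form the Gauss ideal of $K_1$, and averaging over $K_2$ gives \eqref{stages}.

Gauge transformations which are trivial at one site act freely. A maximal tree therefore gives
\begin{equation}
\Obs\cong\Red(X,G)\,,\qquad X=G^L,
\end{equation}
where $G$ acts by simultaneous conjugation on $X$ and diagonally on $V$. No stratum is lost in this step. From now on $\mathfrak B=\Diff(X)\otimes\End V$ and $\Omega=X/G$.

\subsection{Integrable Representations}

A \emph{representation} $\pi$ is a unital action of $\Obs$ on a dense subspace $\D$ of a separable Hilbert space $\HH\neq0$, such that $\langle\phi,a\psi\rangle=\langle a^*\phi,\psi\rangle$. It is \emph{irreducible} if the only bounded operators $A$ with $\langle a^*\phi,A\psi\rangle=\langle\phi,Aa\psi\rangle$ for all $a,\phi,\psi$ are scalars.

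If $f\in C^\infty(X)^G$ and $c>\sup|f|$, then $c^2-|f|^2$ is the square of a real element of $C^\infty(X)^G$. Hence $\|\pi(f)\|\le\sup|f|$, and $\pi$ defines a spectral measure $\E$ on $\Omega$. We call $\pi$ \emph{degenerate} if $\E$ vanishes on the generic stratum, that is, on the orbits with stabilizer $Z$.

For a gauge invariant real vector field $v$ on $G^{\Lambda^1}$, let $\hat v=v+\frac12\operatorname{div}v$. Then $e^{t\hat v}$ is the pull-back of half-densities by the flow of $v$, and conjugation by it is an automorphism of $\Obs$. We call $\pi$ \emph{integrable} if for each such $v$ there is a one-parameter unitary group $T_t$ which preserves $\D$ and satisfies
\begin{equation}\label{integrable}
\frac{d}{dt}T_t\psi=\hat v\,T_t\psi\,,\qquad
T_t\,a\,\psi=\big(e^{t\hat v}ae^{-t\hat v}\big)\,T_t\psi
\end{equation}
for all $a\in\Obs$ and $\psi\in\D$. Since $G^{\Lambda^1}\cong G^{\Lambda^0}\times_GX$, this applies in particular to $G$-invariant vector fields on $X$.

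\subsection{Slices}\label{slices}

Let $x\in X$ have stabilizer $H$. By the slice theorem, a neighbourhood of its orbit is a tube $G\times_HN$, with $N$ an orthogonal $H$-module. Since $T_xX\cong\g^L$ and the orbit has tangent space $\g/\h$,
\begin{equation}\label{slice}
N\cong\h\oplus\g^{\ell}\,.
\end{equation}
Write $N=N_0\oplus N_1$ with $N_0=N^H$. We regard $N_0$ as a subset of $\Omega$. It is an open piece of the stratum of $x$. There are finitely many orbit types, so countably many such pieces cover $\Omega$.

Apply \eqref{stages} to the action of $G\times H$ on $G\times N$, once for each factor. This gives
\[
\Red(G\times_HN,G)\cong\Red(N,H)\,.
\]
Let $\D_x\subset\D$ consist of the vectors whose $\E$-support is a compact subset of $N/H$. It is dense in $\E(N/H)\HH$. Observables do not enlarge supports. Hence every $H$-invariant element of $\Diff(N)\otimes\End V$ acts on $\D_x$: multiply it by an invariant cut-off function equal to $1$ near the support of the vector. The Gauss ideal of $H$ acts as zero.

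Suppose that $\pi$ is integrable, and let $v$ be a complete $H$-invariant vector field on $N$. Then \eqref{integrable} holds for $v$ on $\D_x$. To see this, fix $\psi$ and a bounded time interval, and cut off $v$ outside a large ball. The resulting curve solves $\dot\psi=\hat v\psi$ in $\D_x$. Solutions are unique because $\hat v$ is skew-symmetric. So the curve does not depend on the cut-off, and we obtain a unitary group. By the same uniqueness, commuting vector fields give commuting groups.

\section{Representations Carried by Non-Generic Strata}\label{construction}

\subsection{The Resonance Condition}

Let $\p=\m_\C\oplus\uu$ be a parabolic subalgebra of $\g_\C$, with $\m=\p\cap\g$ and nilradical $\uu$. Let $M\subset G$ be the connected subgroup with Lie algebra $\m$, and let $S$ be the identity component of its centre $Z(M)$. Then $M$ is the centralizer of $S$ and the normalizer of $\p$ in $G$, and $Z(M)=ZS$. Each $\p$ is $G$-conjugate to exactly one \emph{standard} parabolic subalgebra, that is, one containing a fixed Borel subalgebra.

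Put $\delta_\p(\xi)=\operatorname{tr}(\operatorname{ad}\xi|_\uu)$ for $\xi\in\m_\C$. The weights of $S$ in $\uu$ are those weights of $\g_\C$ which have positive scalar product with $\delta_\p$. Thus, for given $M$, the weight $\delta_\p$ determines $\p$.

\medskip\noindent{\bf Definition.} The subalgebra $\p$ is \emph{resonant} if $\ell\delta_\p$ is a weight of $S$ in $V$, while $\ell\delta_\p+\nu$ is not, for every non-empty sum $\nu$ of weights of $S$ in $\uu$ (repetitions allowed).

\medskip
We denote by $V_\p\subset V$ the weight space of $\ell\delta_\p$, with the twisted action
\[
m*u=\det(\operatorname{Ad}m|_\uu)^{-\ell}\,mu\,,\qquad m\in M\,.
\]
The centre $Z(M)$ acts trivially on it. Note that $\p=\g_\C$ is always resonant, with $V_\p=V$.

Let $Y=M^L$, which is the fixed point set of $S$ in $X$. Let $Y^\circ\subset Y$ be the open set of points whose stabilizer in $G$ equals $Z(M)$, and put $\Omega_\p=Y^\circ/M$. Conjugation by $M$ lifts to the universal covering group $\widetilde Y$ and commutes with the deck group $\pi_1(M)^L$. Let $\widetilde Y^\circ$ be the preimage of $Y^\circ$.

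\begin{Lemma}\label{codim}
The set $Y\setminus Y^\circ$ is a finite union of submanifolds of codimension at least $4$ in $Y$. The manifold $\Omega_\p$ is connected. Its universal covering is $\widetilde Y^\circ/M$, with deck group $\pi_1(M)^L$.
\end{Lemma}

\begin{proof}
Let $y\in Y$ have stabilizer $H$. Near $y$, the points of $Y$ of the same orbit type form a submanifold. By \eqref{slice}, its codimension is
\[
\dim N^S-\dim N^H\ \ge\ \ell\,(\dim\m-\dim\g^H)\,.
\]
This is at least $4$ unless $H$ centralizes $\m$, in which case $H=Z(M)$. It follows that $\widetilde Y^\circ$ is connected and simply connected. The connected group $M/Z(M)$ acts freely on it and on $Y^\circ$, which gives the remaining assertions.
\end{proof}

\subsection{Construction of the Representations}

Consider a real $S$-module with complex linear coordinates $w_i$ of weights $-\alpha_i$. Let $\Phi$ be the simple module over its Weyl algebra generated by a vector $\omega$ with
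\begin{equation}\label{vacuum}
\bar w_i\,\omega=0\,,\qquad \partial_{w_i}\omega=0\,.
\end{equation}
The monomials in $w_i$ and $\partial_{\bar w_i}$, applied to $\omega$, form a basis. The generator of $S$ is $-\sum_i\alpha_i(w_i\partial_{w_i}-\bar w_i\partial_{\bar w_i})$. Since $\bar w_i\partial_{\bar w_i}\omega=-\omega$, the vector $\omega$ has weight $-\sum_i\alpha_i$. Each factor $w_i$ or $\partial_{\bar w_i}$ adds $-\alpha_i$.

We have $w_i^*=\bar w_i$ and $\partial_{\bar w_i}^*=-\partial_{w_i}$. Normal ordering therefore defines a Hermitian form on $\Phi$, compatible with $*$, with $\langle\omega,\omega\rangle=1$. This form is indefinite. The purpose of resonance is to leave only the positive vector $\omega$ in play.

Let $\p$ be resonant, and let $\vartheta$ be a unitary representation of $\pi_1(M)^L$ on a Hilbert space $\K$. Let $\D_{\p,\vartheta}$ be the space of smooth functions $f:\widetilde Y\to V_\p\otimes\K$ with
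\[
f(\gamma y)=\vartheta(\gamma)f(y)\,,\qquad f(mym^{-1})=m*f(y)\,,
\]
for $\gamma\in\pi_1(M)^L$ and $m\in M$. The scalar product is given by integration over $Y$.

\begin{Theorem}\label{existence}
There is a $*$-homomorphism
\[
\theta_\p:\mathfrak B^G\to\big(\Diff(Y)\otimes\End V_\p\big)^M
\]
which defines an integrable representation $\pi_{\p,\vartheta}$ of $\Obs$ on $\D_{\p,\vartheta}$. It restricts an operator of order zero to $Y$ and compresses it to $V_\p$. It restricts a scalar principal symbol to $T^*Y$.
\end{Theorem}

\begin{proof}
1. \emph{The homomorphism.} Parametrize a neighbourhood of $Y$ by $(y_j\exp z_j)_{j=1}^L$, with $y\in Y$ and $z\in(\m^\perp)^L$. This parametrization is $M$-equivariant. Trivialize half-densities by $|dy\,dz|^{1/2}$. Choose coordinates $w_i$ on $(\m^\perp)^L$ such that the $\bar w_i$ span the $M$-module $\uu^L$. The $\alpha_i$ are then the weights of $\uu^L$, and $\xi\in\m$ acts on $\omega$ as $-L\delta_\p(\xi)$.

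Let $b\in\mathfrak B$ have a definite weight under $S$. Expand its coefficients in Taylor series in $w,\bar w$, and let the series act on $C^\infty(Y,V)\otimes\Phi$. On a given vector only finitely many terms contribute. Indeed, the number of derivatives is bounded, and terms with a high power of $\bar w$ kill the vector. The weight of $b$ then bounds the power of $w$, because the $\alpha_i$ lie in an open half-space. Taylor expansion respects products and adjoints, hence so does this action.

By resonance, the subspace on which the generators of $S$ have weight $-\delta_\p=\ell\delta_\p-L\delta_\p$ is exactly
\begin{equation}\label{top}
C^\infty(Y,V_\p)\otimes\omega\,.
\end{equation}
Also by resonance, no weight $-\delta_\p+\alpha_i$ occurs. Every $a\in\mathfrak B^G$ preserves \eqref{top} and acts on it by an $M$-invariant differential operator, which we call $\theta_\p(a)$. On \eqref{top} the Hermitian form is the $L^2$ scalar product. Thus $\theta_\p$ is a $*$-homomorphism. The assertions on order zero and on symbols follow from the definition.

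2. \emph{The Gauss law.} By averaging, an element of the Gauss ideal can be written as $a=\sum_kb(\xi^k)\Gamma(\xi_k)$. Here $\xi_k,\xi^k$ are dual bases of $\g_\C$ for the Killing form, and $b:\g_\C\to\mathfrak B$ is linear with $[\Gamma(\xi),b(\xi')]=b([\xi,\xi'])$. We use a basis of $\m_\C$ together with root vectors $e_\alpha\in\uu$ and their duals $e_{-\alpha}$. The element of $\m_\C$ dual to $\delta_\p$ is $\eta=\sum_\alpha[e_\alpha,e_{-\alpha}]$.

Let $f\in\D_{\p,\vartheta}$ and $\Psi=f\otimes\omega$. The computation is local on $Y$, so $\vartheta$ plays no role. Equivariance of $f$ gives $\Gamma(\xi)\Psi=-\delta_\p(\xi)\Psi$ for $\xi\in\m_\C$. The absence of higher weights gives $\Gamma(e_\alpha)\Psi=b(e_\alpha)\Psi=0$. Therefore
\[
a\Psi=-b(\eta)\Psi+\sum_\alpha\big[b(e_\alpha),\Gamma(e_{-\alpha})\big]\Psi=-b(\eta)\Psi+b(\eta)\Psi=0\,.
\]

3. \emph{Integrability.} The operator $\theta_\p(\hat v)$ is skew-symmetric. It is the sum of a real vector field on the compact manifold $Y$ and a smooth matrix function. Transport along the flow gives a unitary group $T_t$ which preserves $\D_{\p,\vartheta}$. The family $a_t=e^{t\hat v}ae^{-t\hat v}$ has coefficients smooth in $t$ and satisfies $\dot a_t=[\hat v,a_t]$. Since $\theta_\p(a_t)$ involves only finitely many derivatives of these coefficients, we may differentiate $T_{-t}\theta_\p(a_t)T_tf$. The derivative is zero, which proves \eqref{integrable}.
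\end{proof}

For $\p=\g_\C$ and trivial $\vartheta$ we obtain the Kogut--Susskind representation on $C^\infty(X,V)^G$. For $\p\neq\g_\C$ the spectral measure is carried by the stratum with stabilizer $Z(M)\neq Z$, so $\pi_{\p,\vartheta}$ is degenerate.

\section{Structure of Representations near a Stratum}\label{local}

\subsection{The Transversal Algebra}

Fix $x\in X$, with $H$ and $N=N_0\oplus N_1$ as in Subsection \ref{slices}. Let $\W$ be the Weyl algebra of $N_1$, and put
\[
\mathfrak C=\W\otimes\End V\,,\qquad\mathfrak T=\mathfrak C^H.
\]
In orthonormal coordinates $z_j$ on $N_1$, the operators
\[
q=\sum_jz_j^2\,,\qquad\Delta_1=\sum_j\partial_j^2\,,\qquad
D=\tfrac14[\Delta_1,q]=\sum_j\big(z_j\partial_j+\tfrac12\big)
\]
belong to $\mathfrak T$. They span a copy of $\mathfrak{sl}_2$ if $N_1\ne0$. An operator $a$ has \emph{degree} $k$ if $[D,a]=ka$.

Let $\mathcal R(x)$ be the finite set of resonant parabolic subalgebras with $Z(M)=H$. For $\p\in\mathcal R(x)$ the spaces $V_\p$ are distinct weight spaces of $V$. We regard $\End V_\p$ as an algebra of constant matrices in $\mathfrak T$, and denote its unit by $1_\p$.

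\begin{Theorem}\label{transversal}
Let $\mathcal N\ne0$ be a $\mathfrak T$-module on which $q$ and $(\mathfrak C\,\Gamma(\h))^H$ act as zero. Then $\mathcal R(x)$ is not empty, and
\[
\mathcal N=\bigoplus_{\p\in\mathcal R(x)}1_\p\,\mathcal N\,.
\]
Each $b\in\mathfrak T$ acts on $1_\p\mathcal N$ as a constant matrix $b_\p\in\End V_\p$, which does not depend on $\mathcal N$.
\end{Theorem}

\begin{proof}
Since $q$ acts as zero, so does $D$, and hence so does every element of $\mathfrak T$ of non-zero degree. Form the $\mathfrak C$-module
\[
\mathcal M=\big(\mathfrak C/\mathfrak C\,\Gamma(\h)\big)\otimes_{\mathfrak T}\mathcal N\,.
\]
The group $H$ acts locally finitely on it through the first factor. The generators of this action are the $\Gamma(\xi)$, and $\mathcal M^H=\mathcal N$. Thus a non-zero $u\in\mathcal N$ is a vector in a $\W$-module. It is killed by all $H$-invariant polynomials without constant term, and by all $H$-invariant constant coefficient operators without constant term.

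1. \emph{The stabilizer.} By \eqref{slice}, $N_1$ contains two copies of $[\h,\h]$. Lemma \ref{nullcone} of the appendix shows that $u$ cannot exist unless $[\h,\h]=0$. Hence the identity component $S$ of $H$ is a torus.

On $N_1^S$ the group $H$ acts through a finite group. If $z$ is a coordinate on this space, $u$ is therefore killed by a power of $z$ and by a power of $\partial_z$. This is impossible, so $N_1^S=0$. By \eqref{slice}, $H$ then acts trivially on $\g^S$, the Lie algebra of the centralizer $M$ of $S$. Thus $H\subset Z(M)$. On the other hand $x\in M^L$, so $H=Z(M)=ZS$. Since $Z$ acts trivially, invariance under $H$ now means invariance under $S$.

2. \emph{Vacuum vectors.} Decompose $N_1$ into $S$-invariant planes with complex coordinates $w_i$. The invariants $q_i=w_i\bar w_i$ and $d_i=\partial_{w_i}\partial_{\bar w_i}$ kill $\mathcal N$. Put $h_i=w_i\partial_{w_i}$ and $\bar h_i=\bar w_i\partial_{\bar w_i}$. On $\mathcal N$ we have
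\[
h_i\bar h_i=q_id_i=0\,,\qquad h_i+\bar h_i+1=[d_i,q_i]=0\,.
\]
So $\mathcal N$ is the direct sum of the joint eigenspaces of the $h_i$, and all eigenvalues are $0$ or $-1$.

Take a non-zero joint eigenspace. After exchanging $w_i$ and $\bar w_i$ where necessary, its vectors satisfy $h_iu=0$ and $\bar h_iu=-u$ for all $i$. In $\mathcal M$ this gives
\[
\partial_{w_i}u=-\bar w_id_iu=0\,,\qquad
\bar w_iu=\bar w_i(h_i+1)u=\partial_{w_i}q_iu=0\,.
\]
These are the equations \eqref{vacuum}. Their solutions in $\mathcal M$ form an $\End V$-module, say $V\otimes\mathcal M_0$. They generate a submodule $\Phi\otimes V\otimes\mathcal M_0$, whose zero weight space lies in $\mathcal N$.

3. \emph{Resonance.} Let $-\alpha_i$ be the weight of $w_i$. No monomial in the $w_i$ kills $u$, so no non-constant monomial in them is invariant. Hence the $\alpha_i$ lie in an open half-space. By \eqref{slice}, the $\pm\alpha_i$ are the weights of $(\g_\C/\m_\C)^\ell$. It follows that the $\alpha_i$ are the weights of $\uu^\ell$, for a unique parabolic subalgebra $\p=\m_\C\oplus\uu$. The vector $\omega$ then has weight $-\ell\delta_\p$. Since $u$ has weight zero, $u\in\omega\otimes V_\p\otimes\mathcal M_0$, and in particular $V_\p\ne0$.

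Suppose that $V$ contains a vector $u'\neq0$ of weight $\ell\delta_\p+\sum_ir_i\alpha_i$, with integers $r_i\ge0$. Then $\prod_iw_i^{r_i}\omega\otimes u'\otimes\mathcal M_0$ lies in $\mathcal N$, and $h_i$ acts on it as $r_i$. This forces $r_i=0$. Thus $\p$ is resonant, and the zero weight space of $\Phi\otimes V$ is $\omega\otimes V_\p$. The action of $b$ on this space is the required matrix $b_\p$.
\end{proof}

\subsection{The Local Normal Form}\label{normalform}

Now let $\pi$ be integrable, and put $P=\E(N_0)$. A vector of $\D_x$ may have components on several strata. The next lemma shows that the component on $N_0$ decouples from the others.

\begin{Lemma}\label{mautner}
For $a\in\Diff(N_0)\otimes\mathfrak T$ and $\phi,\psi\in\D_x$,
\begin{equation}\label{commute}
\langle\phi,Pa\psi\rangle=\langle a^*\phi,P\psi\rangle\,.
\end{equation}
\end{Lemma}

\begin{proof}
We first show that $PD\psi=0$. The identity
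\[
[\Delta_1,e^{isq}]=2is\,\big(De^{isq}+e^{isq}D\big)
\]
gives
\[
\langle\phi,e^{isq}D\psi\rangle-\langle D\phi,e^{isq}\psi\rangle
=\frac{\langle\Delta_1\phi,e^{isq}\psi\rangle-\langle\phi,e^{isq}\Delta_1\psi\rangle}{2is}\,.
\]
The right hand side tends to zero as $s\to\infty$. The Ces\`aro means of $e^{isq}$ converge strongly to $P$. Hence $\langle\phi,PD\psi\rangle=\langle D\phi,P\psi\rangle$.

Let $T_t$ be the group generated by $D$, as in Subsection \ref{slices}. It commutes with $P$, because dilations of $N_1$ fix $N_0$. Differentiating $\langle T_t\phi,PT_t\psi\rangle$ gives $\langle\phi,PD\psi\rangle=-\langle D\phi,P\psi\rangle$. So $PD=0$ on $\D_x$, and consequently $PT_t\psi=P\psi$.

The vector $(1-P)T_t\psi$ is carried by the set $\{0<|z|\le re^{-t}\}$ for some $r$. These sets decrease to the empty set. Thus $T_t\psi\to P\psi$ weakly as $t\to+\infty$.

If $a$ has degree $k$, then \eqref{integrable} gives
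\[
\langle\phi,T_ta\psi\rangle=e^{kt}\langle a^*\phi,T_t\psi\rangle\,.
\]
Letting $t\to+\infty$, we obtain \eqref{commute} for $k=0$, and $Pa\psi=0$ for $k<0$.

The adjoint action of $\mathfrak{sl}_2$ on $\mathfrak T$ is locally finite. An element of degree $k>0$ can therefore be written as $a=(\operatorname{ad}q)^ka'$, with $a'$ of degree $-k$. Since $Pq=0$, we get $Pa\psi=\pm Pa'q^k\psi=0$. As $a^*$ has degree $-k$, both sides of \eqref{commute} vanish whenever $k\neq0$.
\end{proof}

We shall use a theorem of Malgrange, see \cite{Po}: the smooth equivariant maps between two finite dimensional modules of a compact Lie group are generated, over the smooth invariant functions, by the polynomial equivariant maps.

\begin{Theorem}\label{localform}
There are Hilbert spaces $\K_\p$ and a unitary identification
\[
P\HH=\bigoplus_{\p\in\mathcal R(x)}L^2(N_0,V_\p)\otimes\K_\p
\]
with the following properties. For $\psi\in\D_x$ the function $P\psi$ is smooth. For each $H$-invariant $a\in\Diff(N)\otimes\End V$,
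\begin{equation}\label{localaction}
Pa\psi=\bigoplus_\p(a_\p\otimes1)\,P\psi\,,
\end{equation}
where the differential operators $a_\p$ do not depend on $\pi$. Elements of $\Diff(N_0)$ and of $\End V_\p$ act in the obvious way. The space $P\D_x$ is a core for each derivative $\partial_c$, $c\in N_0$.
\end{Theorem}

\begin{proof}
By Lemma \ref{mautner}, the rule $P\psi\mapsto Pa\psi$ is a well defined action of $\Diff(N_0)\otimes\mathfrak T$ on $P\D_x$. Here $q$ acts as zero. If $P\neq0$, Theorem \ref{transversal} applies. In particular, $\sum_\p1_\p=1$ on $P\HH$.

The translations of $N_0$ act unitarily on $P\HH$, and covariantly with respect to $\E$. The Stone--von Neumann theorem gives $P\HH=L^2(N_0)\otimes\K$. The matrix algebras $\End V_\p$ commute with translations and with $\E$, so $\K=\bigoplus_\p V_\p\otimes\K_\p$. The vectors $P\psi$ are smooth for the translation group, hence they are smooth functions. They form a dense translation invariant subspace, hence a core. This proves the theorem for $a\in\Diff(N_0)\otimes\mathfrak T$.

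For general $a$, apply Malgrange's theorem to its full symbol. We get $a=\sum_jf_jb_j$, with $f_j\in C^\infty(N)^H$ and $b_j\in\Diff(N_0)\otimes\mathfrak T$. Then \eqref{localaction} holds with $a_\p=\sum_jf_j|_{N_0}\,(b_j)_\p$.
\end{proof}

\section{Irreducible Representations}\label{irreps}

\subsection{The Classification}

\begin{Theorem}\label{main}
Every integrable representation of $\Obs$ is unitarily equivalent to the restriction of
\[
\bigoplus_\p\pi_{\p,\vartheta_\p}
\]
to a dense invariant subspace. The sum runs over the resonant standard parabolic subalgebras. The unitary representations $\vartheta_\p$ of $\pi_1(M)^L$, some of which may be zero, are unique up to equivalence.

The representation $\pi_{\p,\vartheta}$ is irreducible if and only if $\vartheta$ is a character. Thus, up to the choice of domain, the irreducible integrable representations correspond bijectively to the pairs
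\[
(\p,\vartheta)\,,\qquad \p\ \text{standard and resonant},\qquad\vartheta\in\operatorname{Hom}\big(\pi_1(M)^L,U(1)\big)\,.
\]
\end{Theorem}

\begin{proof}
1. \emph{Sheets.} We identify $\Omega_\p$ with the set of $G$-orbits of pairs $(x,\p')$, where $\p'\in\mathcal R(x)$ is conjugate to $\p$. Under the natural map $\bigsqcup_\p\Omega_\p\to\Omega$, the preimage of a piece $N_0$ through $x$ is a disjoint union of open copies of $N_0$, one for each $\p'\in\mathcal R(x)$. We call these copies \emph{sheets}. Let $\mathcal V_\p=Y^\circ\times_MV_\p$, a Hermitian bundle over $\Omega_\p$. The representation $\pi_{\p,1}$ acts in $L^2(\Omega_\p,\mathcal V_\p)$ by the differential operators $\theta_\p(a)$.

Apply Theorem \ref{localform} to $\pi_{\p,1}$. By Theorem \ref{existence}, an observable of order zero acts at $(x,\p')$ by compression to $V_{\p'}$. Hence $1_{\p'}$ projects onto the sections over the sheet $O$ labelled by $\p'$, and
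\[
L^2(O,\mathcal V_\p)=L^2(N_0,V_{\p'})\otimes\K_{\p'}\,.
\]
Comparing spectral multiplicities, we find $\dim\K_{\p'}=1$. The identification commutes with functions and takes compactly supported smooth sections to smooth functions. It is therefore a smooth bundle isomorphism, and it turns $\theta_\p(a)$ into $a_{\p'}$.

Since the $a_{\p'}$ do not depend on the representation, Theorem \ref{localform} now says the following about an arbitrary integrable $\pi$. For each sheet $O\subset\Omega_\p$ there is an isometry $I_O:L^2(O,\mathcal V_\p)\otimes\K_O\to\HH$ such that $I_O^*\psi$ is smooth and
\begin{equation}\label{sheet}
I_O^*\,a\psi=\theta_\p(a)\,I_O^*\psi\,,\qquad a\in\Obs,\ \psi\in\D\,.
\end{equation}
(The passage from $\D_x$ to $\D$ is made by cut-off functions.) The space $\E(N_0)\HH$ is the orthogonal sum of the ranges of the $I_O$, taken over the sheets above $N_0$.

2. \emph{Gluing.} Let $O'$ be a connected open subset of a sheet. Let $\mathcal L_\p(O')$ be the space of bounded operators $A:L^2(O',\mathcal V_\p)\to\HH$ with
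\begin{equation}\label{intertwiner}
\langle a^*\phi,Af\rangle=\langle\phi,A\,\theta_\p(a)f\rangle
\end{equation}
for all $a\in\Obs$, $\phi\in\D$ and $f\in C_c^\infty(O',\mathcal V_\p)$. This definition involves no slice. We claim that, for every sheet $O\supset O'$, these operators are exactly the maps $f\mapsto I_O(f\otimes k)$ with $k\in\K_O$.

Such a map satisfies \eqref{intertwiner}, by \eqref{sheet} and integration by parts. Conversely, let $A$ satisfy \eqref{intertwiner}. Take for $a$ the invariant functions, and then the matrices of $\End V_{\p'}$ multiplied by cut-off functions. This shows that $Af=I_O(f\otimes k)$ for a bounded measurable function $k:O'\to\K_O$. Next take for $a$ the cut-off derivatives $\partial_c$. The core property in Theorem \ref{localform} shows that the weak derivatives of $k$ vanish. So $k$ is constant, as claimed.

It follows that the $\K_O$ are related on overlaps by locally constant unitary maps which satisfy the cocycle condition. They form a flat Hilbert bundle $\mathcal L_\p$ over $\Omega_\p$. By Lemma \ref{codim}, it is given by a unitary representation $\vartheta_\p$ of $\pi_1(M)^L$. Since countably many pieces $N_0$ cover $\Omega$, the $I_O$ combine to a unitary operator
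\[
I:\ \bigoplus_\p L^2(\Omega_\p,\mathcal V_\p\otimes\mathcal L_\p)\to\HH\,.
\]
The left hand side is the Hilbert space of $\bigoplus_\p\pi_{\p,\vartheta_\p}$.

3. \emph{Smoothness across smaller strata.} Let $\psi\in\D$, and let $f$ be the $\p$-component of $I^*\psi$. We view it as an equivariant function on $\widetilde Y$. It is locally square integrable, and it is smooth on $\widetilde Y^\circ$. Let $\Delta$ be the bi-invariant Laplacian of $X$. By Theorem \ref{existence}, $\theta_\p(\Delta)$ is elliptic on all of $Y$. Let $f_1$ be the $\p$-component of $I^*\Delta\psi$. By \eqref{sheet}, the distribution $\theta_\p(\Delta)f-f_1$ is supported in $\widetilde Y\setminus\widetilde Y^\circ$. It belongs to the Sobolev space $H^{-2}_{\rm loc}$.

This distribution vanishes. Otherwise, by Lemma \ref{codim} and Baire's theorem, we could localize one of its components to a non-zero element of $H^{-2}$, compactly supported in a linear subspace of codimension $d\ge4$. Its Fourier transform would be a polynomial in the $d$ transversal variables. This contradicts
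\[
\int_{\mathbb R^d}(1+|\xi|^2)^{-2}\,d\xi=\infty\,.
\]
Applying the same argument to $\Delta\psi,\Delta^2\psi,\dots$, we find that all the distributions $\theta_\p(\Delta)^jf$ are locally square integrable. By elliptic regularity, $f\in\D_{\p,\vartheta_\p}$. Equation \eqref{sheet} extends to $\widetilde Y$ by continuity. This proves the first assertion.

4. \emph{Uniqueness and irreducibility.} The bundles $\mathcal L_\p$ are determined by $\pi$ through \eqref{intertwiner}. Suppose that $\pi$ is a dense restriction of some sum $\bigoplus_\p\pi_{\p,\vartheta_\p}$. The parallel local sections of the flat bundles defined by the $\vartheta_\p$ give solutions of \eqref{intertwiner}. Their ranges span $\HH$, so by step 2 there are no other solutions. Hence $\vartheta_\p$ is the monodromy of $\mathcal L_\p$.

In $\pi_{\p,\vartheta}$ these solutions map compactly supported smooth sections into the domain. An operator as in the definition of irreducibility therefore takes solutions to solutions, and is an endomorphism of the flat bundle. So such operators form the commutant of $\vartheta$. Since $\pi_1(M)^L$ is abelian, this commutant consists of scalars exactly when $\vartheta$ is a character.
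\end{proof}

The existence question of \cite{JKR} can be answered without assuming integrability.

\begin{Corollary}\label{degenerate}
The algebra $\Obs$ has a degenerate representation, integrable or not, if and only if some parabolic subalgebra $\p\ne\g_\C$ is resonant.
\end{Corollary}

\begin{proof}
Sufficiency is Theorem \ref{existence}. Conversely, let $\pi$ be degenerate. Among the points over the support of $\E$, choose $x$ whose stabilizer $H$ is minimal with respect to subconjugacy. The generic stratum is open, so $H\neq Z$. Points of $N\setminus N_0$ have smaller stabilizers and lie outside the support. Hence $q$ acts as zero on $\D_x\neq0$. By Theorem \ref{transversal}, $H=Z(M)$ for a resonant $\p$, and $\p\neq\g_\C$ because $H\ne Z$.
\end{proof}

\subsection{The Case of QCD}

Let $G=SU(N_c)$, with $F$ quark modes per colour and no boundary flux. Then $V$ is the part of $\bigwedge(\C^{N_c}\otimes\C^F)$ with particle number divisible by $N_c$. For $N_f$ Dirac flavours, $F=4N_f|\Lambda^0|$. Standard parabolic subalgebras are given by block sizes $(n_1,\dots,n_k)$ with sum $N_c$, and $\pi_1(M)=\mathbb Z^{k-1}$.

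\begin{Theorem}\label{fock}
A parabolic subalgebra with $k\ge2$ blocks is resonant precisely in the following cases:
\begin{enumerate}
\item $k=2$ and $F\in\{N_c\ell,\ N_c\ell+1\}$;
\item $k=3$ and $F=(N_c+n_2)\ell$.
\end{enumerate}
Each such subalgebra gives a family of inequivalent irreducible degenerate representations, depending on $(k-1)L$ angles. For all other $F$ there is no degenerate representation, and every integrable representation is, up to its domain, a multiple of the Kogut--Susskind representation.
\end{Theorem}

\begin{proof}
Let $s_1,\dots,s_k$ be the block entries of an element of the Lie algebra of $S$, so that $\sum_in_is_i=0$. Then
\[
\delta_\p=\sum_in_ic_is_i\,,\qquad c_i=\sum_{j>i}n_j-\sum_{j<i}n_j\,.
\]
The $c_i$ are strictly decreasing and $\sum_in_ic_i=0$. The weights of $V$ are the $\sum_i\nu_is_i$, with integer occupation numbers $0\le\nu_i\le n_iF$ such that $\sum_i\nu_i=N_cB$ for an integer $B$. Such a weight equals $\ell\delta_\p+\sum_{i<k}r_i(s_i-s_{i+1})$ if and only if
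\begin{equation}\label{occupation}
\nu_i=n_i(\ell c_i+B)+r_i-r_{i-1}\,,\qquad r_0=r_k=0\,.
\end{equation}
Resonance means that \eqref{occupation} is solvable for $r=0$, and for no other vector $r$ of non-negative integers.

Put $F_0=\ell(c_1-c_k)=\ell(2N_c-n_1-n_k)$. An integer $B$ with $\nu_1\le n_1F$ and $\nu_k\ge0$ exists exactly when
\begin{equation}\label{slack}
\lceil r_1/n_1\rceil+\lceil r_{k-1}/n_k\rceil\le F-F_0\,.
\end{equation}
Thus $r=0$ is solvable if and only if $F\ge F_0$. In such a solution the inner blocks are neither empty nor full.

If $k\ge4$, one can then move a particle from the third block to the second, so $\p$ is never resonant. If $k=3$, condition \eqref{slack} excludes $r\neq0$ for $F=F_0$, whereas $r=(1,0)$ is solvable for $F>F_0$. If $k=2$, both terms in \eqref{slack} contain $r_1$. So $r\neq0$ is excluded for $F\le F_0+1$, whereas $r_1=1$ is solvable for $F\ge F_0+2$. The remaining assertions follow from Theorem \ref{main} and Corollary \ref{degenerate}.
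\end{proof}

A periodic cubic lattice in three dimensions has $\ell=2|\Lambda^0|$, so that $F=2N_f\ell$.

\begin{Corollary}
On a periodic cubic lattice, degenerate representations exist if and only if $N_c/2\le N_f\le N_c-1$. For $SU(3)$ this means $N_f=2$.
\end{Corollary}

Let us describe the case $G=SU(3)$, $F=4\ell$ explicitly. Here $\p$ is the Borel subalgebra, and $M$ is the diagonal torus. By \eqref{occupation}, the first colour is filled, the second is half filled and the third is empty. The wave functions are quasi-periodic functions on $U(1)^{2L}$ with values in $\bigwedge^{F/2}\C^F$. Let $\operatorname{diag}(t_1(\sigma),t_2(\sigma),t_3(\sigma))$ be the holonomy along a loop $\sigma$ based at the root of the tree, and let $c_u$ be the quark operators of the second colour. In the notation of \cite[Section 6]{JKR}, Theorem \ref{existence} gives
\[
U_\sigma\mapsto t_1(\sigma)+t_2(\sigma)+t_3(\sigma)\,,\qquad
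J^u{}_v(\sigma)\mapsto t_1(\sigma)\,\delta^u{}_v+t_2(\sigma)\,c^{*u}c_v\,,
\]
while all baryon operators $W$ and $W^*$ are mapped to zero.

\medskip\noindent{\bf Remark:} Degenerate representations also occur on the open lattices of \cite{JKR}, with one flavour. Suppose that the highest weights of the boundary fluxes add up to $(m,m)$, and that $F+2m=4\ell$. Tensor the occupation $(F,F/2,0)$ with the highest weight vectors of the fluxes. The resulting weight is $\ell\delta_\p$ for the Borel subalgebra $\p$. It maximizes the eigenvalue of $\operatorname{diag}(1,0,-1)$, so $\p$ is resonant. A box with $a\times b\times c$ sites has $F=4abc$ and $\ell=2abc-ab-bc-ca$. Such a flux sector therefore exists whenever $1/a+1/b+1/c\le1$. For the $3\times3\times3$ box it is the sector without flux.

\section{Discussion}

\begin{enumerate}
\item The representations obtained in \cite{JKR} from the generic stratum exhaust a flux sector exactly when no proper parabolic subalgebra is resonant. Otherwise the degenerate representations anticipated there do exist. Only strata whose stabilizer is the centre of a Levi subgroup can carry them. In particular, no stratum with non-abelian stabilizer does.

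\item No anyonic monodromy occurs in integrable representations. The matter states lie in a subspace of the original matter space, and the wave functions extend smoothly across the smaller strata. The only new phases are the Aharonov--Bohm angles $\vartheta$ of the reduced gauge group $M$.

\item There is no conflict with the uniqueness results for the algebra of compact operators \cite{KR}. That algebra is defined on the Kogut--Susskind Hilbert space, where the non-generic strata have spectral measure zero. Theorem \ref{main} determines when this choice of Hilbert space is already forced by the relations among the gauge invariant fields.

\item We have not classified non-integrable representations. Nor have we treated lattices with $\ell<4$, where Lemma \ref{codim} can fail, or the operators of \cite{KR} which change the boundary flux. The resonance condition depends on the lattice and on the number of fermion modes per site, and we draw no conclusion about the continuum limit.
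\end{enumerate}

\appendix
\section{A Lemma on the Null Cone}

Let $\mathfrak l\neq0$ be a complex semisimple Lie algebra with adjoint group $G_1$. Let $R=\mathfrak l\oplus\mathfrak l$, identified with its dual by the Killing form. The null cone $R_{\rm nil}$ is the zero set of the $G_1$-invariant polynomials without constant term. It does not change if $G_1$ is replaced by a finite extension. Both components of a point of $R_{\rm nil}$ are nilpotent. We use three known facts.

\begin{enumerate}
\item[(a)] The characteristic variety of a finitely generated module over the Weyl algebra contains the conormal bundle of the smooth part of its support. This follows from Kashiwara's equivalence \cite{HTT}.

\item[(b)] The set $R_{\rm nil}\setminus\{0\}$ is a finite disjoint union of smooth, locally closed, $G_1$-stable subvarieties $\Sigma$ of the following form \cite{He,Ki}. There are a non-zero semisimple $\beta\in\mathfrak l$ with integer eigenvalues, which defines gradings $\mathfrak l_j$ and $R_j$, an integer $d>0$, and an open set $R_d^\circ\subset R_d$, such that
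\[
\Sigma\cong G_1\times_{P_\beta}(R_d^\circ+R_{>d})\,.
\]
Here $P_\beta$ is the parabolic subgroup with Lie algebra $\mathfrak l_{\ge0}$.

\item[(c)] For any $\mathbb Z$-grading of $\mathfrak l$ and $j\ne0$, the connected group with Lie algebra $\mathfrak l_0$ has finitely many orbits in $\mathfrak l_j$ \cite{Vi}. Hence $\dim\mathfrak l_j\le\dim\mathfrak l_0$.
\end{enumerate}

\begin{Lemma}\label{nullcone}
Let $u$ be a vector in a module over the Weyl algebra of $R$. Suppose that $u$ is killed by an ideal of polynomials and by an ideal of constant coefficient operators, each having zero set $R_{\rm nil}$. Then $u=0$.
\end{Lemma}

\begin{proof}
We may replace both ideals by powers of the ideal of $R_{\rm nil}$. Let $\mathcal M$ be the quotient of the Weyl algebra by the left ideal which they generate. It suffices to show that $\mathcal M=0$.

Suppose not, and let $C$ be an irreducible component of the support of $\mathcal M$. It is a closed $G_1$-stable cone in $R_{\rm nil}$. The characteristic variety lies in $R\times R_{\rm nil}$. By (a), we have $(T_yC)^\perp\subset R_{\rm nil}$ for general $y\in C$. In particular, $C\ne\{0\}$.

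Let $\Sigma$ be the stratum in (b) which contains a dense open subset of $C$. Then
\begin{equation}\label{conormal}
(T_y\Sigma)^\perp\subset R_{\rm nil}
\end{equation}
for general $y\in C$. Since $\Sigma$ is smooth and $R_{\rm nil}$ is closed, \eqref{conormal} holds for all $y\in C\cap\Sigma$.

Choose $y'\in C\cap(R_d^\circ+R_{>d})$. Its lowest component $y=\lim_{t\to0}t^{-d}\,t^{\operatorname{ad}\beta}y'$ lies in $C\cap R_d^\circ$. At this point the tangent space
\[
T_y\Sigma=[\mathfrak l,y]+R_{\ge d}
\]
is graded, and its part of degree zero is $[\mathfrak l_{-d},y]$. Let $Q$ be the orthogonal complement of that part in $R_0=\mathfrak l_0\oplus\mathfrak l_0$. By \eqref{conormal} and (c),
\[
Q\subset R_{\rm nil}\,,\qquad\dim Q\ge2\dim\mathfrak l_0-\dim\mathfrak l_{-d}\ge\dim\mathfrak l_0\,.
\]

Each of the two projections of $Q$ to $\mathfrak l_0$ is a linear space of nilpotent elements which commute with $\beta$. It is therefore isotropic for the Killing form and orthogonal to $\beta$. Since $(\beta,\beta)>0$, its dimension is at most $(\dim\mathfrak l_0-1)/2$. Hence $\dim Q\le\dim\mathfrak l_0-1$, a contradiction.
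\end{proof}

\end{document}
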